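\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Moments and Neumann eigenvalues]{Moments determine all Neumann eigenvalues of a convex domain up to an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For bounded convex domains, and more generally for log-concave measures, we prove the following with constants independent of both $k$ and the dimension:
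\begin{enumerate}
\item the $k$-th Neumann eigenvalue is comparable to the $k$-th Rayleigh--Ritz value of the polynomials of degree at most $2k-1$;
\item the polynomials of any given degree approximate the reciprocals of all eigenvalues at once, with an explicit error; and
\item domain monotonicity and its reverse hold up to a constant when the volume ratio is at least $1-e^{-Ck}$.
\end{enumerate}
The case $k=1$ of (1) is the Kannan--Lov\'asz--Simonovits theorem, which we use. For a fixed volume ratio both inequalities in (3) fail by a power of $k$, which answers a question of Funano.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mu$ be a probability measure on $\R^n$ with a log-concave density. For $k\geq 0$ put
\begin{align}\label{minmax}
 \lambda_k(\mu):=\inf_{E}\ \sup_{f\in E\setminus\{0\}}\frac{\int|\nabla f|^2d\mu}{\int f^2d\mu},
\end{align}
where $E$ runs over the $(k+1)$-dimensional subspaces of the Sobolev space $H^1(\mu)$. If $\mu$ is uniform on a bounded convex domain $\Omega$, these numbers are the Neumann eigenvalues $0=\lambda_0(\Omega)<\lambda_1(\Omega)\leq\cdots$ of the Laplacian. Let $\sigma_1^2\geq\cdots\geq\sigma_n^2$ be the eigenvalues of the covariance matrix of $\mu$, and put $\sigma_j:=0$ for $j>n$. The letters $c,C$ stand for positive absolute constants, which may change from line to line. We write $\alpha\lesssim\beta$ for $\alpha\leq C\beta$, and $\alpha\asymp\beta$ for $\alpha\lesssim\beta\lesssim\alpha$.

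The first eigenvalue has two dimension-free properties.
\begin{enumerate}
\item (Linear test functions suffice) $\lambda_1(\mu)\asymp\sigma_1^{-2}$. This was conjectured by Kannan, Lov\'asz and Simonovits (\cite{kls}) and was recently proved (\cite{bkl,bk}). We call it the KLS theorem.
\item (Stability) If $\Omega\subseteq\Omega'$ are convex and have comparable volumes, then $\lambda_1(\Omega)\asymp\lambda_1(\Omega')$. This is due to E.~Milman (\cite{milman}).
\end{enumerate}
This paper gives the counterparts of these properties for every $k$.

Let $\cP_d$ be the space of polynomials on $\R^n$ of degree at most $d$. Define the \emph{Ritz value} $\lambda_k^{(d)}(\mu)$ by (\ref{minmax}) with the restriction $E\subseteq\cP_d$; it is $+\infty$ if $\dim\cP_d\leq k$. The finite Ritz values are the roots of $\det(A-\lambda B)=0$, where
\begin{align*}
 A_{\alpha\beta}=\int\nabla x^\alpha\cdot\nabla x^\beta\,d\mu,\qquad B_{\alpha\beta}=\int x^{\alpha+\beta}d\mu\qquad(|\alpha|,|\beta|\leq d).
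\end{align*}
They depend only on the moments of $\mu$ of order at most $2d$. Since $\lambda_1^{(1)}=\sigma_1^{-2}$, the KLS theorem reads $\lambda_1\asymp\lambda_1^{(1)}$. Two examples show what an extension has to allow for.

\begin{ex}
The uniform measure on $[\,0,1\,]$, the standard Gaussian measure and the measure $e^{-x}dx$ on $(0,\infty)$ have comparable variances. For $k\geq1$ their values of $\lambda_k$ are $\pi^2k^2$, $k$ and $1/4$. So the covariance does not determine $\lambda_k$.
\end{ex}

\begin{ex}\label{ex:degree}
Let $\Omega=(-1,1)$, so that $\lambda_k=\pi^2k^2/4$. Then $\lambda_k^{(d)}=\infty$ for $d<k$. The Legendre polynomial of degree $k$ has Rayleigh quotient $k(k+1)(2k+1)/2$, so $\lambda_k^{(k)}\geq k^3$. Thus degree $k$ is not enough.
\end{ex}

Our main theorem says that degree $2k-1$ is enough, in every dimension.

\begin{thm}\label{Mthm1}
For every log-concave probability measure $\mu$ on $\R^n$ and every $k\geq1$,
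\begin{align}\label{main}
 \lambda_k(\mu)\leq\lambda_k^{(2k-1)}(\mu)\leq C\lambda_k(\mu).
\end{align}
Moreover, for every $d\geq 2k-1$,
\begin{align}\label{main2}
 \lambda_k^{(d)}(\mu)\leq\Big(1+C\frac{\lambda_k(\mu)}{\lambda_{d+1}(\mu)}\Big)\lambda_k(\mu).
\end{align}
\end{thm}

In particular the moments of order at most $4k-2$ of a convex domain determine its first $k$ nonzero Neumann eigenvalues up to an absolute constant. For $k=1$, (\ref{main}) is exactly the KLS theorem. By Example \ref{ex:degree} the degree is optimal up to a factor $2$.

Theorem \ref{Mthm1} rests on an error bound that is uniform over the whole spectrum. Let $X$ be a random vector with law $\mu$. For $d\geq1$ set
\begin{align*}
 \rho_d:=\max_{|\theta|=1}\big(\E|\theta\cdot(X-\E X)|^{2d}\big)^{1/2d},\qquad \eps_d:=\sigma_d+\frac{\rho_d}{d}.
\end{align*}

\begin{thm}\label{Mthm2}
For every log-concave probability measure $\mu$ on $\R^n$ and all $k,d\geq1$,
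\begin{align*}
 0\leq\frac{1}{\lambda_k(\mu)}-\frac{1}{\lambda_k^{(d-1)}(\mu)}\leq C\eps_d^2.
\end{align*}
\end{thm}

We will also see that $\eps_d^2\lesssim1/\lambda_d(\mu)$. On the line this leads to a closed formula.

\begin{cor}\label{cor:line}
If $n=1$, then $\lambda_k(\mu)\asymp k^2/\rho_k^2$ for all $k\geq1$.
\end{cor}

The next consequence extends property (2).

\begin{cor}\label{cor:stab}
There is an absolute constant $C$ with the following property. If two log-concave probability measures $\mu,\nu$ on $\R^n$ are at total variation distance at most $e^{-Ck}$, then $\lambda_k(\mu)\asymp\lambda_k(\nu)$. In particular, for bounded convex domains $\Omega\subseteq\Omega'$,
\begin{align*}
 \vol\Omega\geq(1-e^{-Ck})\vol\Omega'\quad\Longrightarrow\quad\lambda_k(\Omega)\asymp\lambda_k(\Omega').
\end{align*}
\end{cor}

Here $e^{-Ck}$ cannot be replaced by $e^{-o(k)}$. Funano asked in \cite[Question 5.3]{f1} whether, for a fixed volume ratio, the two eigenvalues agree up to powers of $\log k$. Proposition \ref{prop:counter} shows that this fails in both directions.

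Earlier two-sided estimates of $\lambda_k$ lose a power of $k$ or a power of $n$. Liu's inequality $\lambda_k\lesssim k^2\lambda_1$ (\cite{liu}) and the KLS theorem locate $\lambda_k(\Omega)$ within a factor $k^2$. Using Gromov's ham sandwich method, Funano compared the eigenvalues of nested convex domains up to powers of $n$ and $\log k$ (\cite{f1}). For instance, \cite[Lemma 4.2]{f1} loses $(n^2\log k)^2$ when the volume ratio is at least $1-k^{-n}$. He later proved $\lambda_k(\Omega')\lesssim n^2\lambda_k(\Omega)$ for all convex $\Omega\subseteq\Omega'$ (\cite{f2}). Comparison with a box then determines $\lambda_k(\Omega)$ up to a power of $n$ (see \cite{f3}). Polynomial approximation of functions under high-dimensional log-concave measures is studied in \cite{bik} and, for strongly log-concave measures, in \cite{gr}.

The main step of the proof is a Poincar\'e inequality with constant $C\eps_d^2$ for functions orthogonal to $\cP_{d-1}$ (Proposition \ref{prop:key}). We use Taylor's formula in the $d-1$ directions of largest variance and iterate the KLS theorem in the other directions. This only works for very smooth functions, and it loses a factor $C^d$. A log-convexity theorem of Klartag and Putterman (\cite{kp}) lets us take a $d$-th root, which removes both defects. The idea of integrating repeatedly with all lower derivatives normalized to mean zero is borrowed from the recent work on the KLS conjecture, in particular \cite{bk}. The passage from approximation of eigenfunctions to Ritz values is classical (see \cite{bo}).

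\section{Preliminaries}

We write $\|\cdot\|_\mu$, $\langle\cdot,\cdot\rangle_\mu$ and $\dist_\mu$ for the norm, the inner product and the distance in $L^2(\mu)$. For a random variable or tensor $\xi$ we put $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$. Here $|\cdot|$ is the Euclidean norm, so $|\nabla^pf|^2$ is the sum of the squares of all $n^p$ partial derivatives of order $p$. The space $H^1(\mu)$ contains the polynomials, and $C_c^\infty(\R^n)$ is dense in it (see \cite[Section 2]{kp}).

\subsection{Log-concave measures}
Log-concavity is preserved by products, by linear images, and by conditioning on convex sets. We say that a random vector $Z$ has \emph{Poincar\'e constant} at most $\eps^2$ if $\Var f(Z)\leq\eps^2\,\E|\nabla f(Z)|^2$ for all smooth $f$.

\begin{thm}[KLS theorem, {\cite[Theorem 1.1]{bkl}}, \cite{bk}]\label{thm:kls}
The Poincar\'e constant of a log-concave random vector is at most $C$ times the largest eigenvalue of its covariance matrix.
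\end{thm}

\begin{thm}[{Carbery--Wright \cite[Theorem 7]{cw}}]\label{thm:cw}
If $X$ is log-concave and $p\in\cP_m$, then $\|p(X)\|_4\leq C^m\|p(X)\|_2$.
\end{thm}

By the Cauchy--Schwarz inequality there is therefore an absolute constant $C_0\geq1$ such that, for $m\geq1$ and $p\in\cP_m$,
\begin{align}\label{smallset}
 \mu(A)\leq e^{-C_0m}\quad\Longrightarrow\quad\int_Ap^2d\mu\leq\frac1{100}\int_{\R^n\setminus A}p^2d\mu.
\end{align}

\begin{thm}[Lov\'asz--Simonovits \cite{ls}]\label{thm:ls}
If $\mu$ is log-concave, $A=-A$ is convex and $r\geq1$, then $1-\mu(rA)\leq(1-\mu(A))^{(r+1)/2}$.
\end{thm}

\subsection{Gaussian convolution}
Let $\gamma_s$ be the centered Gaussian measure with covariance $sI$, and let $\mu_s:=\mu*\gamma_s$. The operator $P_s\phi:=\gamma_s*\phi$ is a contraction from $L^2(\mu_s)$ to $L^2(\mu)$. It commutes with $\nabla$ and maps $\cP_d$ to itself. Let $Q_s:L^2(\mu)\to L^2(\mu_s)$ be its adjoint. If $u$ is orthogonal to $\cP_d$ in $L^2(\mu)$, then $Q_su$ is orthogonal to $\cP_d$ in $L^2(\mu_s)$.

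\begin{thm}[{Klartag--Putterman \cite[Proposition 2.3, Theorem 2.4]{kp}}]\label{thm:kp}
Let $\mu$ be log-concave and $0\neq f\in H^1(\mu)$. Then $\mathcal{R}(s):=\|\nabla Q_sf\|_{\mu_s}^2/\|Q_sf\|_{\mu_s}^2$ is non-increasing on $[\,0,\infty)$, and
\begin{align*}
 \|Q_sf\|_{\mu_s}^2=\|f\|_\mu^2\exp\Big(-\int_0^s\mathcal{R}(r)\,dr\Big).
\end{align*}
In particular $\log\|Q_sf\|_{\mu_s}$ is convex in $s$.
\end{thm}

Two consequences are
\begin{align}\label{kp1}
 \|\nabla Q_sf\|_{\mu_s}\leq\|\nabla f\|_\mu,\qquad\langle f-P_sQ_sf,f\rangle_\mu\leq s\|\nabla f\|_\mu^2.
\end{align}
Since $0\leq I-P_sQ_s\leq I$, the second inequality gives, for $f,g\in H^1(\mu)$,
\begin{align}\label{kp2}
 \|f-P_sQ_sf\|_\mu\leq\sqrt s\,\|\nabla f\|_\mu,\qquad|\langle f-P_sQ_sf,g\rangle_\mu|\leq s\|\nabla f\|_\mu\|\nabla g\|_\mu.
\end{align}

Let $G$ be a standard Gaussian vector in a subspace $W\subseteq\R^n$, and let $\nabla_W$ be the gradient along $W$. For $h$ of polynomial growth put $h_0(x):=\E h(x+\sqrt sG)$. Parseval's identity for Hermite polynomials reads
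\begin{align}\label{hermite}
 \E\,h(x+\sqrt sG)^2=\sum_{q\geq0}\frac{s^q}{q!}|\nabla_W^qh_0(x)|^2.
\end{align}
Taking $W=\R^n$ and keeping the term $q=1$, we get by density
\begin{align}\label{smoothing}
 \|\nabla P_s\phi\|_\mu\leq s^{-1/2}\|\phi\|_{\mu_s}\qquad(\phi\in L^2(\mu_s)).
\end{align}

\begin{lem}\label{lem:shift}
Let $\phi$ be bounded and measurable, and let $g:=P_s\phi$. For $m\geq1$ and $x,v\in\R^n$,
\begin{align*}
 |\nabla^mg(x+v)|\leq\Big(\frac{4m}{s}\Big)^{m/2}e^{2|v|^2/s}\sqrt{P_s(\phi^2)(x)}.
\end{align*}
\end{lem}

\begin{proof}
We may assume $P_s(\phi^2)(x)=1$. Then (\ref{hermite}) gives $|\nabla^qg(x)|^2\leq q!/s^q$ for all $q$. The function $g$ is entire, and $(m+q)!\leq2^{m+q}m^mq!$. With $a:=|v|\sqrt{2/s}$ we obtain
\begin{align*}
 |\nabla^mg(x+v)|\leq\sum_{q\geq0}\frac{|v|^q}{q!}\sqrt{\frac{(m+q)!}{s^{m+q}}}\leq\Big(\frac{2m}{s}\Big)^{m/2}\sum_{q\geq0}\frac{a^q}{\sqrt{q!}}.
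\end{align*}
The last sum is at most $(\sum2^{-q})^{1/2}(\sum(2a^2)^q/q!)^{1/2}=\sqrt2e^{a^2}$.
\end{proof}

\section{Functions orthogonal to polynomials}

This section proves the following Poincar\'e inequality. We need it for the Gaussian convolutions of $\mu$ as well as for $\mu$ itself.

\begin{prop}\label{prop:key}
Let $\mu$ be log-concave, $d\geq1$ and $0\leq t\leq d\eps_d^2$, where $\eps_d=\eps_d(\mu)$. If $u\in H^1(\mu_t)$ is orthogonal to $\cP_{d-1}$ in $L^2(\mu_t)$, then
\begin{align*}
 \|u\|_{\mu_t}\leq C\eps_d\|\nabla u\|_{\mu_t}.
\end{align*}
\end{prop}

We begin with an iterated Poincar\'e inequality.

\begin{lem}\label{lem:iterate}
Let $Z$ be a log-concave random vector in a subspace $W$, with Poincar\'e constant at most $\eps^2$. Let $G$ be an independent standard Gaussian vector in $W$, and put $Z':=Z+\sqrt tG$. Let $h$ be smooth, with all derivatives of polynomial growth. If $\E\nabla^qh(Z')=0$ for $0\leq q<j$, then
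\begin{align*}
 \|h(Z')\|_2\leq e^{t/(2\eps^2)}\eps^j\|\nabla^jh(Z')\|_2.
\end{align*}
\end{lem}

\begin{proof}
Put $h_0(x):=\E h(x+\sqrt tG)$ and $a_q:=\E|\nabla_W^qh_0(Z)|^2$. Applying (\ref{hermite}) to $h$ and to the components of $\nabla_W^jh$ gives
\begin{align*}
 \|h(Z')\|_2^2=\sum_{q\geq0}\frac{t^q}{q!}a_q,\qquad S:=\|\nabla_W^jh(Z')\|_2^2=\sum_{i\geq0}\frac{t^i}{i!}a_{j+i}.
\end{align*}
For $q<j$ the tensor $\nabla_W^qh_0(Z)$ has mean zero, so $a_q\leq\eps^2a_{q+1}$. Hence $a_q\leq\eps^{2(j-q)}S$. Since $(j+i)!\geq j!\,i!$, the terms with $q\geq j$ add up to at most $t^jS/j!$. Therefore
\begin{align*}
 \|h(Z')\|_2^2\leq S\sum_{q\leq j}\frac{t^q}{q!}\eps^{2(j-q)}\leq e^{t/\eps^2}\eps^{2j}S,
\end{align*}
and $S\leq\|\nabla^jh(Z')\|_2^2$.
\end{proof}

Next we add a bounded component. It may depend on $Z$ in an arbitrary way.

\begin{lem}\label{lem:bounded}
Let $m\geq1$, and let $Z'$ be as in Lemma \ref{lem:iterate} with $t\leq m\eps^2$. Let $Y$ be a random vector with $|Y|\leq m\eps$. Assume that the law $\nu$ of $Y+Z'$ has a log-concave density on $\R^n$. Then for every $f\in H^1(\nu)$,
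\begin{align*}
 \dist_\nu(f,\cP_{m-1})^2\leq280\,\eps\|f\|_\nu\|\nabla f\|_\nu.
\end{align*}
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\tau\geq\eps^2$ and $s:=m\tau$. We first approximate $g:=P_s\phi$, where $\phi$ is bounded. Set
\begin{align*}
 M:=\sup_{|v|\leq m\eps}|\nabla^mg(Y+Z'+v)|.
\end{align*}
Lemma \ref{lem:shift} gives $\|M\|_2\leq(2e^2/\sqrt\tau)^m\|\phi\|_{\nu_s}$.

The linear map $p\mapsto(\E\,\partial^\alpha p(Z'))_{|\alpha|<m}$ on $\cP_{m-1}$ is triangular in the monomial basis, with nonzero diagonal. So there is $p\in\cP_{m-1}$ such that $h:=g-p$ satisfies $\E\nabla^qh(Z')=0$ for all $q<m$. We have $\nabla^mh=\nabla^mg$, and $|\nabla^mg|\leq M$ on the segment from $Z'$ to $Y+Z'$. Applying Lemma \ref{lem:iterate} to the components of $\nabla^qh$ we get
\begin{align*}
 \|\nabla^qh(Z')\|_2\leq e^{m/2}\eps^{m-q}\|M\|_2\qquad(0\leq q<m).
\end{align*}
Taylor's formula at $Z'$ gives
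\begin{align*}
 |h(Y+Z')|\leq\sum_{q<m}\frac{(m\eps)^q}{q!}|\nabla^qh(Z')|+\frac{(m\eps)^m}{m!}M.
\end{align*}
Thus $\|h\|_\nu\leq e^{3m/2}\eps^m\|M\|_2$. Since $2e^{7/2}<70$,
\begin{align}\label{step1}
 \dist_\nu(P_s\phi,\cP_{m-1})\leq(70\eps/\sqrt\tau)^m\|\phi\|_{\nu_s}.
\end{align}

\emph{Step 2.} Let $u\in H^1(\nu)$ be the component of $f$ orthogonal to $\cP_{m-1}$. Since $\langle Q_su,\phi\rangle_{\nu_s}=\langle u,P_s\phi\rangle_\nu$, inequality (\ref{step1}) implies $\|Q_{m\tau}u\|_{\nu_{m\tau}}\leq(70\eps/\sqrt\tau)^m\|u\|_\nu$. The convexity in Theorem \ref{thm:kp} now yields
\begin{align*}
 \|Q_\tau u\|_{\nu_\tau}\leq\frac{70\eps}{\sqrt\tau}\|u\|_\nu.
\end{align*}
This also holds for $0<\tau<\eps^2$, because $Q_\tau$ is a contraction. By (\ref{kp2}),
\begin{align*}
 \|u\|_\nu^2=\langle u,f\rangle_\nu&=\langle Q_\tau u,Q_\tau f\rangle_{\nu_\tau}+\langle u,f-P_\tau Q_\tau f\rangle_\nu\\
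 &\leq\|u\|_\nu\Big(\frac{70\eps}{\sqrt\tau}\|f\|_\nu+\sqrt\tau\|\nabla f\|_\nu\Big).
\end{align*}
Optimizing over $\tau>0$ finishes the proof.
\end{proof}

It remains to remove the boundedness assumption. We do this by applying Lemma \ref{lem:bounded} on dyadic shells, with degrees proportional to their radii.

\begin{proof}[Proof of Proposition \ref{prop:key}]
After a translation and a dilation we may assume $\E X=0$ and $\eps_d=1$. Thus $\sigma_d\leq1$, $\rho_d\leq d$ and $t\leq d$. Let $F$ be spanned by the first $\min\{d-1,n\}$ eigenvectors of the covariance matrix, let $W:=F^\perp$, and let $\pi_F,\pi_W$ be the orthogonal projections. Write $\nu:=\mu_t$. This is the law of $X_t:=X+\sqrt tG$, where $G$ is an independent standard Gaussian vector in $\R^n$. Put $Y:=\pi_FX_t$ and $Z:=\pi_WX$.

\emph{Step 1.} For a unit vector $\theta$ we have $\|\theta\cdot X_t\|_{2d}\leq d+\sqrt{2dt}\leq3d$. The unit sphere of $F$ has a $1/2$-net with at most $5^d$ points, so $\|Y\|_{2d}\leq2\sqrt5\cdot3d\leq14d$. Hence $\PP(|Y|>42d)\leq3^{-2d}$. Put
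\begin{align*}
 B_m:=\{x\in\R^n\mid|\pi_Fx|\leq42C_0m\}.
\end{align*}
Theorem \ref{thm:ls} gives $\nu(\R^n\setminus B_m)\leq e^{-C_0m}\leq1/2$ for $m\geq d$. By (\ref{smallset}), for integers $m\geq d$,
\begin{align}\label{outside}
 \int_{\R^n\setminus B_m}p^2d\nu\leq\frac1{100}\int_{B_m}p^2d\nu\qquad(p\in\cP_m).
\end{align}

\emph{Step 2.} Let $m\geq d$ be an integer and let $K\geq1$. Condition on the event $X_t\in B_{Km}$. This is a convex condition on $(X,\pi_FG)$, and it has probability at least $1/2$. After conditioning, $\pi_WG$ is still a standard Gaussian vector independent of $Z$. The vector $Z$ is still log-concave, and its covariance is at most $2\sigma_d^2I\leq2I$. By Theorem \ref{thm:kls}, Lemma \ref{lem:bounded} applies to $X_t=Y+Z+\sqrt t\,\pi_WG$ with $\eps=CK$. So for $f\in H^1(\nu)$,
\begin{align}\label{truncated}
 \min_{p\in\cP_{m-1}}\int_{B_{Km}}(f-p)^2d\nu\leq CK\|f\|_\nu\|\nabla f\|_\nu.
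\end{align}

\emph{Step 3.} Suppose that $f\in H^1(\nu)$ vanishes outside $B_{4m}\setminus B_m$. By (\ref{outside}), every $p\in\cP_{m-1}$ satisfies
\begin{align*}
 \Big|\int fp\,d\nu\Big|\leq\frac1{10}\|f\|_\nu\Big(\int_{B_{4m}}p^2d\nu\Big)^{1/2}.
\end{align*}
For $K=4$ the left-hand side of (\ref{truncated}) is therefore at least $\frac{99}{100}\|f\|_\nu^2$. Hence $\|f\|_\nu\leq C_1\|\nabla f\|_\nu$ for an absolute constant $C_1$.

\emph{Step 4.} Let $K:=\lceil60C_1\rceil$ and $m_i:=2^iKd$ for $i\geq0$. Choose Lipschitz functions $0\leq\chi_i\leq1$ that vanish outside $B_{4m_i}\setminus B_{m_i}$, equal $1$ on $B_{3m_i}\setminus B_{3m_i/2}$, and satisfy $|\nabla\chi_i|\leq2/K$. The sets $\{\chi_i=1\}$ cover the complement of $B:=B_{2Kd}$. Each point lies in at most two of the shells $B_{4m_i}\setminus B_{m_i}$.

Normalize $\|u\|_\nu=1$. Step 3 gives
\begin{align*}
 \int_{\R^n\setminus B}u^2d\nu\leq C_1^2\sum_i\|\nabla(\chi_iu)\|_\nu^2\leq4C_1^2\Big(\|\nabla u\|_\nu^2+\frac4{K^2}\Big).
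\end{align*}
Suppose that $\|\nabla u\|_\nu\leq c$ for a sufficiently small absolute constant $c$. Then the right-hand side is at most $1/100$. Let $p$ be the orthogonal projection of $u$ onto $\cP_{d-1}$ in $L^2(\nu|_B)$. By (\ref{truncated}), with $m=d$ and $2K$ in place of $K$, we also have $\int_B(u-p)^2d\nu\leq1/100$. Finally $\int_Bp^2d\nu\leq1$, so (\ref{outside}) gives $\int_{\R^n\setminus B}p^2d\nu\leq1/100$. Altogether $\|u-p\|_\nu\leq3/10$. This is impossible, since $u$ is a unit vector orthogonal to $p$. Hence $\|\nabla u\|_\nu>c$.
\end{proof}

\section{Proofs of the main theorems}

Let $L\geq0$ be the self-adjoint operator in $L^2(\mu)$ associated with the form $\|\nabla f\|_\mu^2$ on $H^1(\mu)$. Let $E_R$ be its spectral subspace for $[\,0,R^2\,]$. For $f\in E_R$ we have
\begin{align}\label{spectral}
 \|Lf\|_\mu\leq R\|\nabla f\|_\mu,\qquad\|\nabla Lf\|_\mu\leq R^2\|\nabla f\|_\mu.
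\end{align}
To control Ritz values we have to approximate the gradients of such functions.

\begin{lem}\label{lem:grad}
Let $d\geq1$, $R^2\geq\lambda_1(\mu)$ and $f\in E_R$. Then
\begin{align*}
 \delta(f):=\min_{p\in\cP_{d-1}}\|\nabla(f-p)\|_\mu\leq C\eps_dR\|\nabla f\|_\mu.
\end{align*}
\end{lem}

\begin{proof}
By scaling we may assume $\eps_d=1$. Then $\sigma_1\leq\rho_d\leq d$. By Theorem \ref{thm:kls} the Poincar\'e constant of $\mu$ is at most $Cd^2$, and in particular
\begin{align}\label{Rlower}
 R\geq c/d.
\end{align}
Write $\cP:=\cP_{d-1}$, and use the subscript $j$ for norms and distances in $L^2(\mu_j)$, $j=0,1,\dots,d$. Let $P:L^2(\mu_{j+1})\to L^2(\mu_j)$ be convolution with $\gamma_1$, and let $Q$ be its adjoint. The results of Section 2 apply with $\mu_j$ in place of $\mu$.

\emph{Step 1.} Let $j<d$, and let $0\neq u\in H^1(\mu_j)$ be orthogonal to $\cP$. For $0\leq s\leq1$ the function $Q_su$ is orthogonal to $\cP$ in $L^2(\mu_{j+s})$. By Proposition \ref{prop:key} its Rayleigh quotient is at least $c$. Theorem \ref{thm:kp} then gives $\|Qu\|_{j+1}\leq\kappa\|u\|_j$ for an absolute constant $\kappa\in(0,1)$. By density this holds for every $u\in L^2(\mu_j)$ orthogonal to $\cP$. By duality,
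\begin{align}\label{contract}
 \dist_j(P\phi,\cP)\leq\kappa\dist_{j+1}(\phi,\cP)\qquad(\phi\in L^2(\mu_{j+1})).
\end{align}

\emph{Step 2.} Let $J_j$ be the best constant in $\dist_j(g,\cP)\leq J_j\|\nabla g\|_j$. Poincar\'e constants are subadditive under convolution, so $J_d^2\leq Cd^2+d$. For $j<d$ write $g=(g-PQg)+PQg$. From (\ref{kp1}), (\ref{kp2}) and (\ref{contract}) we get $J_j\leq1+\kappa J_{j+1}$. Hence $J_j\leq C+Cd\kappa^{d-j}$.

Let $1\leq j\leq d$ and $g\in H^1(\mu_j)$. By (\ref{smoothing}) and (\ref{contract}),
\begin{align*}
 \delta(P^jg)\leq\dist_1(P^{j-1}g,\cP)\leq\kappa^{j-1}J_j\|\nabla g\|_j.
\end{align*}
Since $d\kappa^d\leq C\kappa^{d/2}$, this gives
\begin{align}\label{deltaj}
 \delta(P^jg)\leq C\kappa^{j/2}\|\nabla g\|_j,
\end{align}
which is trivially true for $j=0$ as well.

\emph{Step 3.} Normalize $\|\nabla f\|_0=1$ and put $f_j:=Q^jf$. Then $\|\nabla f_j\|_j\leq1$ by (\ref{kp1}). Let $X_j:=X+G_1+\cdots+G_j$, where the $G_i$ are standard Gaussian vectors independent of each other and of $X$. Using (\ref{kp2}) with $s=j$ and then (\ref{spectral}), we obtain
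\begin{align*}
 \E|\nabla f_j(X_j)-\nabla f(X)|^2&\leq2-2\langle\nabla P^jf_j,\nabla f\rangle_\mu\\
 &=2\langle f-P^jQ^jf,Lf\rangle_\mu\leq2jR^2.
\end{align*}
The vector $\nabla(f_j-Pf_{j+1})(X_j)$ is the conditional expectation of $\nabla f_j(X_j)-\nabla f_{j+1}(X_{j+1})$ given $X_j$. Therefore
\begin{align*}
 \|\nabla(f_j-Pf_{j+1})\|_j\leq2\sqrt{2(j+1)}\,R.
\end{align*}
Now apply the seminorm $\delta$ to the identity
\begin{align*}
 f=\sum_{j=0}^{d-1}P^j(f_j-Pf_{j+1})+P^df_d.
\end{align*}
By (\ref{deltaj}) and (\ref{Rlower}),
\begin{align*}
 \delta(f)\leq CR\sum_{j\geq0}\sqrt{j+1}\,\kappa^{j/2}+C\kappa^{d/2}\leq CR.
\end{align*}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mthm2}]
The first inequality follows from the definitions. For the second, let $R^2>\lambda_k(\mu)$ and $\eta:=C\eps_dR$, where $C$ is the constant of Lemma \ref{lem:grad}. It suffices to show that
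\begin{align}\label{ritz}
 \frac1{\lambda_k^{(d-1)}(\mu)}\geq\frac{1-\eta^2}{R^2},
\end{align}
since we can then let $R^2\downarrow\lambda_k(\mu)$. We may assume $\eta<1$.

By the min-max principle, $E_R$ contains a $k$-dimensional space $E$ of functions with mean zero. For $f\in E$ let $\Pi f\in\cP_{d-1}$ be the polynomial with mean zero that minimizes $\|\nabla(f-\Pi f)\|_\mu$. The map $\Pi$ is linear, and Lemma \ref{lem:grad} gives $\|\nabla\Pi f\|_\mu^2\geq(1-\eta^2)\|\nabla f\|_\mu^2$. In particular $\Pi$ is injective on $E$. By (\ref{spectral}),
\begin{align*}
 \|\nabla\Pi f\|_\mu^2=\langle\nabla\Pi f,\nabla f\rangle_\mu=\langle\Pi f,Lf\rangle_\mu\leq\frac{R}{\sqrt{1-\eta^2}}\|\Pi f\|_\mu\|\nabla\Pi f\|_\mu.
\end{align*}
So the Rayleigh quotient is at most $R^2/(1-\eta^2)$ on the $(k+1)$-dimensional space spanned by $\Pi E$ and the constants. This proves (\ref{ritz}).
\end{proof}

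For $n=1$ we have $\lambda_j^{(j-1)}=\infty$ and $\eps_j\leq2\rho_j/j$. Theorem \ref{Mthm2} with $k=d=j$ thus gives
\begin{align}\label{linelower}
 \lambda_j(\mu)\geq cj^2/\rho_j^2\qquad(n=1,\ j\geq1).
\end{align}

To deduce Theorem \ref{Mthm1} we show that the error term $\eps_k^2$ is itself controlled by a Ritz value.

\begin{lem}\label{lem:upper}
For every log-concave $\mu$ on $\R^n$ and every $k\geq1$ we have $\lambda_k^{(2k-1)}(\mu)\leq C\eps_k^{-2}$.
\end{lem}

\begin{proof}
Put $N:=2k-1$. Affine test functions give $\lambda_k^{(N)}\leq\sigma_k^{-2}$, so it remains to prove $\lambda_k^{(N)}\leq Ck^2/\rho_k^2$. We test with polynomials in $\theta\cdot x$, where $\theta$ attains the maximum that defines $\rho_k$. Thus we may assume $n=1$, $\E X=0$ and $\rho_k=\|X\|_{2k}=1$.

Let $h_j$ be the norm of the monic orthogonal polynomial of degree $j$, and let $p_j$ be the corresponding orthonormal polynomial. The numbers $\lambda_1^{(N)},\dots,\lambda_N^{(N)}$ are the squared singular values of differentiation, regarded as a map from $\mathrm{span}\{p_1,\dots,p_N\}$ to $\cP_{N-1}$. This map is triangular, since $p_j'=j(h_{j-1}/h_j)p_{j-1}$ plus terms of lower degree. As $h_0=1$,
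\begin{align}\label{det}
 \prod_{j=1}^N\lambda_j^{(N)}=\Big(\frac{N!}{h_N}\Big)^2.
\end{align}

We claim that $h_N\geq c^k$. Theorem \ref{thm:cw} for $x^k$ and the Paley--Zygmund inequality give $\PP(|X|\geq1/2)\geq c^k$. Also $\PP(|X|>A)\leq A^{-2k}$. After a reflection if necessary, we get $\PP(1/2\leq X\leq A)\geq c^k$ for a large absolute constant $A$. Gr\"unbaum's inequality $\PP(X\leq0)\geq1/e$ (\cite{grun}) gives $\PP(-A\leq X\leq0)\geq1/4$. So the density of $X$ is at least $c^k$ at some point of each of these two intervals. By log-concavity it is at least $c^k$ on $[\,0,1/2\,]$.

For every $z\in\mathbb{C}$, the average of $\log|x-z|$ over $[\,0,1/2\,]$ is at least $-\log(4e)$. By Jensen's inequality, every monic polynomial $p$ of degree $N$ satisfies $\int_0^{1/2}p^2dx\geq\frac12(4e)^{-2N}$. The claim follows.

For $j<k$ we have $\rho_j\leq1$, so (\ref{linelower}) gives $\lambda_j^{(N)}\geq cj^2$. Each of the remaining $k$ factors in (\ref{det}) is at least $\lambda_k^{(N)}$. Hence
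\begin{align*}
 \big(\lambda_k^{(N)}\big)^k\leq C^k\Big(\frac{(2k-1)!}{(k-1)!}\Big)^2\leq C^k(2k)^{2k},
\end{align*}
that is, $\lambda_k^{(N)}\leq Ck^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mthm1}]
Theorem \ref{Mthm2} with $d=k$ and Lemma \ref{lem:upper} give
\begin{align*}
 \frac1{\lambda_k}\leq\frac1{\lambda_k^{(k-1)}}+C\eps_k^2\leq\frac C{\lambda_k^{(2k-1)}},
\end{align*}
which proves (\ref{main}). Lemma \ref{lem:upper} also shows that $\eps_j^2\leq C/\lambda_j$ for every $j\geq1$. For $d\geq2k-1$, Theorem \ref{Mthm2} and (\ref{main}) therefore yield
\begin{align*}
 \frac{\lambda_k^{(d)}}{\lambda_k}-1\leq C\eps_{d+1}^2\lambda_k^{(d)}\leq C\frac{\lambda_k}{\lambda_{d+1}}.
\end{align*}
This is (\ref{main2}).
\end{proof}

Corollary \ref{cor:line} follows from (\ref{linelower}) and Lemma \ref{lem:upper}.

\begin{proof}[Proof of Corollary \ref{cor:stab}]
The measure $(\mu-\nu)_+$ is dominated by $\mu$ and has mass at most $e^{-Ck}$. For $p\in\cP_{2k-1}$ the Cauchy--Schwarz inequality gives
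\begin{align*}
 \int p^2d\mu\leq\int p^2d\nu+e^{-Ck/2}\Big(\int p^4d\mu\Big)^{1/2}.
\end{align*}
If $C$ is large, Theorem \ref{thm:cw} bounds the last term by $\frac12\int p^2d\mu$. So $\|p\|_\mu^2\leq2\|p\|_\nu^2$, and the same holds with $\mu$ and $\nu$ exchanged. Applying this to $p$ and to its partial derivatives, we see that $\lambda_k^{(2k-1)}(\mu)$ and $\lambda_k^{(2k-1)}(\nu)$ differ by a factor of at most $4$. Now use (\ref{main}).
\end{proof}

\begin{rem}
The proofs of Theorem \ref{thm:kls} are recent preprints, and only its statement is used here. Klartag's published estimate (\cite{klartag}) gives that statement with $C\log(n+1)$ in place of $C$. With this estimate the arguments above go through after replacing $\eps_d$ by $\eps_d\sqrt{\log(n+1)}$ in Proposition \ref{prop:key} and Lemma \ref{lem:grad}. They then yield (\ref{main}) and Theorem \ref{Mthm2} with an extra factor $\log(n+1)$.
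\end{rem}

\section{Questions}

We first answer \cite[Question 5.3]{f1} and show that the threshold in Corollary \ref{cor:stab} is sharp. Write $v:=\vol\Omega/\vol\Omega'$.

\begin{prop}\label{prop:counter}
There are bounded convex domains $\Omega\subseteq\Omega'$ with piecewise smooth boundaries in each of the following situations.
\begin{enumerate}
\item For any $1\leq m\leq k$: $v\geq1-e^{-m}$ and $\lambda_k(\Omega)\geq c(k/m)^2\lambda_k(\Omega')$.
\item For arbitrarily large $k$: $v\geq1/4$ and $\lambda_k(\Omega')\geq ck^{2/9}\lambda_k(\Omega)$.
\end{enumerate}
\end{prop}

In both cases we can make $v$ exactly $1/4$ by dilating $\Omega'$ by a bounded factor. So neither ratio of eigenvalues is bounded by a function of $v$ times a power of $\log k$.

\begin{proof}
Let $V$ be a smooth convex function on the closure of a box $D$. For large $N$ consider the convex domain
\begin{align*}
 \Omega_N(D,V):=\{(z,y)\in D\times\R^N\mid|y|<1-V(z)/N\}.
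\end{align*}
It grows when $D$ grows or $V$ decreases. The map $(z,y)\mapsto(z,y/(1-V(z)/N))$ sends it onto the product of $D$ with the unit ball, and its differential tends uniformly to the identity as $N\to\infty$. It sends Lebesgue measure to $(1-V/N)^Ndz\,dy$. The first nonzero eigenvalue of the unit ball of $\R^N$ tends to infinity, for example by Theorem \ref{thm:kls}. Hence $\lambda_k(\Omega_N(D,V))$ tends to the $k$-th eigenvalue of the normalized measure $e^{-V}dz$ on $D$. Volume ratios tend to ratios of the integrals $\int_De^{-V}$. So it suffices to exhibit suitable pairs $(D,V)$ and $(D',V')$.

(1) Take $V=V'=z$, $D=(0,m)$ and $D'=(0,k)$. The ratio of the integrals exceeds $1-e^{-m}$. The $k$-th eigenvalue of $e^{-z}dz$ on $(0,a)$ is $1/4+\pi^2k^2/a^2$, which gives the assertion.

(2) Let $w$ be a large multiple of $3$ and let $k:=w^9$. On $D=D'=(0,w^8)\times(0,w)$ take
\begin{align*}
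 V(z):=z_1+\frac12,\qquad V'(z):=\frac{z_1}2+\frac{(z_1+w^3z_2)^2}{4w^8}.
\end{align*}
Then $z_1/2\leq V'\leq V$, so the ratio of the integrals exceeds $1/4$. By separation of variables, $e^{-V}dz$ has at least $(w^8+1)(w+1)>k$ eigenvalues that do not exceed $1/4+2\pi^2$.

For $V'$, cut $\{z_1<w^6\}$ into squares of side $3/w$, and cut the rest of $D$ into strips of width $3/w$ and height $w$. There are fewer than $k$ pieces. On the strips $\partial V'/\partial z_2\geq w/2$, so the conditional second moment of $z_2$ is at most $8/w^2$. On every piece the covariance is thus at most $Cw^{-2}I$, and the Poincar\'e constant is at most $Cw^{-2}$. Any $(k+1)$-dimensional space contains a nonzero function with mean zero on all pieces. Hence the $k$-th eigenvalue of $e^{-V'}dz$ is at least $cw^2=ck^{2/9}$.
\end{proof}

We end with two questions that our method does not settle. The error in (\ref{main2}) is small only when $\lambda_{d+1}$ is much larger than $\lambda_k$. In high dimension this can require $d$ to grow with $n$.

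\begin{quest}
Given $k$ and $\eta>0$, is there a degree $d$, independent of $n$, such that $\lambda_k^{(d)}(\mu)\leq(1+\eta)\lambda_k(\mu)$ for all log-concave $\mu$ on $\R^n$?
\end{quest}

The test functions in Lemma \ref{lem:upper} depend on at most $k$ linear forms, while those in Lemma \ref{lem:grad} may depend on all $n$ variables.

\begin{quest}
Does (\ref{main}) remain true if one only allows polynomials in $k$ suitably chosen linear forms?
\end{quest}

\begin{thebibliography}{99}

\bibitem{bo} I.~Babu\v{s}ka and J.~Osborn, \emph{Eigenvalue problems}, Handbook of Numerical Analysis, Vol.~II, North-Holland, 1991, 641--787.

\bibitem{bk} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

\bibitem{bik} P.~Bizeul and B.~Klartag, \emph{Entropy and learning of Lipschitz functions under log-concave measures}, arXiv:2509.10355.

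\bibitem{bkl} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{cw} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem{f1} K.~Funano, \emph{Applications of the `Ham Sandwich Theorem' to eigenvalues of the Laplacian}, arXiv:1609.05549.

\bibitem{f2} K.~Funano, \emph{A note on domain monotonicity for the Neumann eigenvalues of the Laplacian}, arXiv:2202.03598.

\bibitem{f3} K.~Funano, \emph{A note on the distribution of Neumann eigenvalues of the Laplacian on a Euclidean convex domain}, arXiv:2603.16135.

\bibitem{gr} \emph{Gaussian-rate polynomial approximation for strongly log-concave measures}, preprint, arXiv:2612.44755.

\bibitem{grun} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

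\bibitem{kls} R.~Kannan, L.~Lov\'asz and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995), 541--559.

\bibitem{klartag} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023), Paper No.~4.

\bibitem{kp} B.~Klartag and E.~Putterman, \emph{Spectral monotonicity under Gaussian convolution}, arXiv:2107.09496.

\bibitem{liu} S.~Liu, \emph{An optimal dimension-free upper bound for eigenvalue ratios}, arXiv:1405.2213.

\bibitem{ls} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem{milman} E.~Milman, \emph{On the role of convexity in isoperimetry, spectral gap and concentration}, Invent. Math. \textbf{177} (2009), 1--43.

\end{thebibliography}

\end{document}
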